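\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\cc}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lip}{\operatorname{Lip}}

\title[Almost sure mixing rates without towers]{Almost sure mixing rates for non-uniformly expanding maps, without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
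Li and Vilarinho proved that small i.i.d.\ perturbations of a transitive non-uniformly expanding map mix at a stretched exponential rate along almost every realization, provided that the points which are late in achieving expansion or slow recurrence have measure $O(e^{-\gamma n^\upsilon})$. We give a short self-contained proof that uses no induced map and no tower. At hyperbolic times we subtract smooth bumps from the evolving density. This reduces the problem to a Markov chain, to which Doeblin's argument applies. One proof covers both their uniform and their non-uniform hypotheses, and it gives the exponent $\upsilon/(1+\upsilon)$ in place of $\upsilon/2$ and $\upsilon/4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Typical orbits of an expanding map $f$ are described statistically by an absolutely continuous invariant probability $\mu$. The speed at which $\int(\varphi\circ f^n)\psi\,d\mu$ approaches $\int\varphi\,d\mu\int\psi\,d\mu$ measures how quickly the system forgets its initial state. When the expansion is only asymptotic, this speed is usually estimated by building a Young tower \cite{Y99}, as was done for general non-uniformly expanding maps in \cite{ALP05,G06}.

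Suppose now that at each step $f$ is replaced by a nearby map chosen at random. One may average over the noise (the annealed problem), or fix its realization $\w$ (the quenched problem). In the second case $\mu$ gives way to a family of sample measures $\mu_\w$. With $\sigma$ denoting the shift on realizations, the \emph{future} and \emph{past correlations} are
\begin{align*}
C_\w^+(\varphi,\psi,\mu,n)&=\Big|\int(\varphi\circ f_\w^n)\psi\,d\mu_\w-\int\varphi\,d\mu_{\sigma^n\w}\int\psi\,d\mu_\w\Big|,\\
C_\w^-(\varphi,\psi,\mu,n)&=C^+_{\sigma^{-n}\w}(\varphi,\psi,\mu,n).
\end{align*}

Baladi, Benedicks and Maume-Deschamps \cite{BBM02} introduced random towers to estimate these quantities for unimodal maps. Li and Vilarinho \cite{LV} treated general non-uniformly expanding maps. They construct random Gibbs--Markov--Young structures by the method of \cite{AL15}, and then run the coupling of \cite{BBM02} on the towers. Later work \cite{BBR19,ABR22,ABRV23} has extended and sharpened the theory of random towers. It still starts from a tower, whose construction from hyperbolic times is a long combinatorial argument.

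This paper proves the theorems of \cite{LV} directly on the manifold. The difficulty in building a tower is that its pieces must be disjoint. Each piece leaves an edge, and later pieces have to be kept away from it by means of annuli and satellite sets. We remove instead a small \emph{smooth} portion of the density at every hyperbolic time. The portions may overlap and they leave no edges. What remains is a product of factors $1-\phi_j$, and its regularity follows by summing a geometric series. Each portion is sent to a multiple of one of finitely many fixed densities, so the evolution is governed by a Markov chain. We study this chain on independent blocks of time.

Several ingredients are borrowed. Hyperbolic times come from \cite{A00,ABV00}, and from \cite{AA03} in the random case. Lemmas \ref{l.pliss} and \ref{l.branch} are variants of the standard facts about them, and we reprove them. The use of finitely many targets, so that no hyperbolic time is wasted, is due to Gou\"ezel \cite{G06}, who works with a partition of the manifold. Splitting off multiples of a reference measure is the device of Doeblin and Nummelin \cite{N78}. For maps that already have an induced Markov structure it appears in \cite{Y99} and, in a form closer to ours, in \cite{KKM19,KL21}. Waiting times are obtained from averaged bounds as in \cite{BBM02,LV}. What seems to be new is the splitting by a partition of unity at hyperbolic times, which makes the Markov structure unnecessary.

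We do not seek the best exponent. For aperiodic towers with uniform exponential tails, exponential decay is known \cite{ABR22,ABRV23}, and our block argument does not recover it.

The setting is described in \S\ref{s.setting} and the results are stated in \S\ref{s.results}. In \S\ref{s.strategy} we state two intermediate theorems and deduce the main one from them. Examples are given in \S\ref{s.appl}. The intermediate theorems are proved in \S\ref{s.regen} and \S\ref{s.memory}.

\section{Random perturbations and non-uniform expansion}\label{s.setting}

Let $M$ be a compact connected Riemannian manifold with normalized volume $m$. Let $f\colon M\to M$ be a $C^2$ map which is a local diffeomorphism outside a closed set $\cc\supset\partial M$ of measure zero. Put $d(x)=\min\{1,\dist(x,\cc)\}$. For $0<\delta<1$, let $\dist_\delta(x,\cc)$ be $\dist(x,\cc)$ if this is less than $\delta$, and $1$ otherwise. Both functions equal $1$ if $\cc=\emptyset$. We assume that $\cc$ is non-degenerate in the sense of \cite{ABV00,LV}, and use only the following consequence. There are $B,\beta\ge1$ such that, for $F=\log\|Df^{-1}\|$ and for $F=\log|\det Df|$,
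\begin{equation}\label{e.nondeg}
|F(x)-F(y)|\le B\,d(x)^{-\beta}\dist(x,y)\qquad\text{whenever }\dist(x,y)<d(x)/2.
\end{equation}

A \emph{random perturbation} of $f$ consists of a continuous family $(f_t)_{t\in T}$ in $C^2(M,M)$ with $f_{t^*}=f$, and Borel probabilities $\theta_\epsilon$ on $T$ with $\supp\theta_\epsilon\to\{t^*\}$ as $\epsilon\to0$. If $\cc\ne\emptyset$, we require as in \cite{LV} that $Df_t=Df$ outside $\cc$. We identify $t$ with $f_t$, so that $T$ is a separable metric space. After shrinking $T$ and enlarging $B$, every $f_t$ is a local diffeomorphism outside $\cc$, satisfies \eqref{e.nondeg}, and has $\|Df_t\|\le\Lambda$ for a fixed $\Lambda\ge2$.

Let $\Omega=T^\ZZ$ and $P=\theta_\epsilon^\ZZ$, and write $\EE$ for the expectation under $P$. The set $\Omega_\epsilon=(\supp\theta_\epsilon)^\ZZ$ has full measure, and its non-empty open subsets have positive measure. We write
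\[
f_\w^n=f_{\w_{n-1}}\circ\dots\circ f_{\w_0},\qquad x_j=f_\w^j(x),\qquad \w^*=(\dots,t^*,t^*,\dots).
\]

\begin{definition}
The map $f$ is \emph{non-uniformly expanding on random orbits} if there is $\alpha>0$, and for each $\kappa>0$ there is $\delta\in(0,1)$, such that for small $\epsilon$ and $P\times m$ almost every $(\w,x)$ the averages
\begin{equation}\label{e.averages}
\frac1n\sum_{j=0}^{n-1}\log\|Df_{\w_j}(x_j)^{-1}\|\qquad\text{and}\qquad\frac1n\sum_{j=0}^{n-1}-\log\dist_\delta(x_j,\cc)
\end{equation}
have upper limits less than $-\alpha$ and $\kappa$, respectively. It is \emph{non-uniformly expanding} if this holds, possibly with other constants, for $\w=\w^*$ and $m$ almost every $x$.
\end{definition}

As in \cite{LV}, we fix $\alpha$, a small $\kappa$ and a corresponding $\delta$ before choosing $\epsilon$. The only smallness we need is $\beta\kappa<\alpha$, which is less than the usual construction of hyperbolic times requires. Let $E_\w^n$ be the set of $x$ for which the first average in \eqref{e.averages} exceeds $-\alpha$ or the second exceeds $\kappa$. It depends only on $\w_0,\dots,\w_{n-1}$. The \emph{tail set} of \cite{LV} is
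\[
\Gamma_\w^n=\bigcup_{k\ge n}E_\w^k.
\]

\section{Main results}\label{s.results}

Throughout, $f$ is topologically transitive (it has a dense forward orbit), non-uniformly expanding, and non-uniformly expanding on random orbits. For $0<\upsilon\le1$ we put
\[
\upsilon'=\frac{\upsilon}{1+\upsilon}\ge\frac\upsilon2 .
\]

\begin{maintheorem}\label{thA}
There are $\epsilon_0>0$ and an integer $q\ge1$ with the following property. Suppose that $\epsilon<\epsilon_0$ and that, for some $C,\gamma>0$ and $0<\upsilon\le1$,
\begin{equation}\label{e.tail}
\EE\,m(\Gamma_\w^n)\le Ce^{-\gamma n^\upsilon}\qquad\text{for all }n\ge1.
\end{equation}
Then:
\begin{enumerate}
\item[(i)] there are probabilities $\mu_\w=h_\w\,dm$ with $(f_\w^q)_*\mu_\w=\mu_{\sigma^q\w}$ for $P$ a.e.\ $\w$;
\item[(ii)] there are $C_1,C_2,\gamma_1,\gamma_2>0$ and a random positive integer $n_0$ with
\[
P(n_0>n)\le C_2e^{-\gamma_2n^{\upsilon'}}\qquad\text{for all }n\ge1,
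\]
such that for $P$ a.e.\ $\w$, all bounded measurable $\varphi$ and all Lipschitz $\psi$,
\[
C_\w^\pm(\varphi,\psi,\mu,qn)\le C_1\sup|\varphi|\lip(\psi)\,e^{-\gamma_1n^{\upsilon'}}\qquad\text{for all }n\ge n_0(\w).
\]
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{corB}
The same conclusions hold if \eqref{e.tail} is replaced by either of the following:
\begin{enumerate}
\item $m(\Gamma_\w^n)\le Ce^{-\gamma n^\upsilon}$ for $P$ a.e.\ $\w$ and all $n\ge1$;
\item $m(\Gamma_\w^n)\le Ce^{-\gamma n^\upsilon}$ for $P$ a.e.\ $\w$ and all $n\ge g_0(\w)$, where $P(g_0>n)\le Ce^{-\gamma n^\upsilon}$ for all $n\ge1$.
\end{enumerate}
\end{maincorollary}

Indeed, either hypothesis implies \eqref{e.tail} with $2C$ in place of $C$. These are the hypotheses of the two main theorems of \cite{LV}, whose conclusions have exponents $\upsilon/2$ and $\upsilon/4$ respectively. Their main corollary assumes \eqref{e.tail} and has exponent $\upsilon/4$. All three statements are therefore contained in Theorem \ref{thA}.

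\section{The strategy, and the proof of Theorem \ref{thA}}\label{s.strategy}

For $s\le t$, let $\LL_{s,t}$ be the transfer operator of $f_{\sigma^s\w}^{t-s}$ with respect to $m$. It is positive, preserves integrals and does not increase the norm $\|\cdot\|_1$ of $L^1(m)$. We write $\|u\|_{C^1}=\max\{\sup|u|,\sup\|Du\|\}$. The letters $C,c$ denote positive constants that may change from line to line and may depend on $\epsilon$. They never depend on $\w$, on time or on the observables.

\subsection{Regeneration}

The following theorem takes the place of the induced map. It is proved in \S\ref{s.regen}.

\begin{theorem}\label{t.regen}
There are $C^1$ probability densities $\rho_i$, indexed by a finite set $I\ni0$, and constants $C_0>0$ and $c_0,\lambda_1\in(0,1)$ with the following property. Given $\w\in\Omega$, $\ell\ge1$ and $u\ge0$ with $\|u\|_{C^1}\le\ell$, there are functions $u=u_0\ge u_1\ge\dots\ge0$ and numbers $p^{n,i}=p_\w^{n,i}(u,\ell)\ge0$ such that, for all $n\ge1$:
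\begin{enumerate}
\item[(a)] $\LL_{0,n}(u_{n-1}-u_n)=\sum_{i\in I}p^{n,i}\rho_i$;
\item[(b)] $\int u_n\,dm\le(\sup u)\,m(E_\w^n)+C_0\ell\lambda_1^n$;
\item[(c)] each $p^{n,i}$ is either $0$ or at least $c_0^n$. Its positivity is an open condition on $(\w_0,\dots,\w_{n-1})$, and is preserved when $u$ is increased and $\ell$ is decreased.
\end{enumerate}
Moreover, with $\ell_0=\max_i\|\rho_i\|_{C^1}$:
\begin{enumerate}
\item[(d)] there are $\epsilon_0>0$ and integers $N_i\ge1$ such that $p_\w^{N_i,0}(\rho_i,\ell_0)>0$ for all $i\in I$, $\epsilon<\epsilon_0$ and $\w\in\Omega_\epsilon$.
\end{enumerate}
\end{theorem}

\subsection{The Markov chain}\label{ss.chain}

Fix $\epsilon<\epsilon_0$ and assume \eqref{e.tail}. Each $\w\in\Omega_\epsilon$ defines a Markov chain with states $(s,i)\in\ZZ\times I$, where we call $s$ the time. The chain jumps from $(s,i)$ to $(s+n,j)$ with probability $p_{\sigma^s\w}^{n,j}(\rho_i,\ell_0)$. Any missing probability is counted as a jump of infinite length. By (a) and (b), a jump from time $s$ is longer than $k$ with probability at most $\tau_k(\sigma^s\w)$, where
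\begin{equation}\label{e.tau}
\tau_k(\w)=\ell_0\big(m(E_\w^k)+C_0\lambda_1^k\big),\qquad\EE\,\tau_k\le Ce^{-ck^\upsilon}.
\end{equation}
Note that $\tau_k$ depends only on $\w_0,\dots,\w_{k-1}$.

A \emph{path} is a finite sequence of consecutive jumps of positive probability. By (c), the existence of a path from a state at time $s$ to a state at time $t$ depends only on $\w_s,\dots,\w_{t-1}$. Since $\Omega_\epsilon$ is a product, paths that occur for different realizations can be translated and concatenated. Hence
\[
\mathcal N=\{n\ge1:\text{ for some }\w\in\Omega_\epsilon\text{ there is a path from }(0,0)\text{ to }(n,0)\}
\]
is closed under addition, and it contains $N_0$ by (d). Let $q=\gcd\mathcal N$. We prove Theorem~\ref{thA} for this $q$. The conclusions then hold for its multiple $N_0$, which does not depend on $\epsilon$.

Call a state \emph{in phase} if, for some $\w\in\Omega_\epsilon$, it can be reached from $q\ZZ\times\{0\}$ by a possibly empty path. This property does not depend on $\w$. It is preserved by time translations in $q\ZZ$ and, by concatenation, by the jumps of the chain. Appending the jump given by (d) shows that
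\begin{equation}\label{e.phase}
(s,i)\text{ in phase}\quad\Longrightarrow\quad s+N_i\in q\ZZ.
\end{equation}
The next theorem is proved in \S\ref{s.memory}.

\begin{theorem}\label{t.memory}
If $(s,i)$ is in phase and $0\le s\le q\le n$, then
\[
\EE\,\|\LL_{s,n}\rho_i-\LL_{0,n}\rho_0\|_1\le Ce^{-cn^{\upsilon'}}.
\]
\end{theorem}

\subsection{Back to the correlations}

\begin{proof}[Proof of Theorem \ref{thA}]
By stationarity and Theorem \ref{t.memory} for the state $(q,0)$, the $k$th increment of the sequence $(\LL_{-kq,0}\rho_0)_{k\ge0}$ has expected norm at most $Ce^{-ck^{\upsilon'}}$. So the sequence almost surely converges in $L^1(m)$ to a probability density $h_\w$, and $\LL_{0,q}h_\w=h_{\sigma^q\w}$. This proves (i). Summing the increments and using Theorem \ref{t.memory} once more, we get
\begin{equation}\label{e.equil}
\EE\,\|\LL_{s,n}\rho_i-h_{\sigma^n\w}\|_1\le Ce^{-c(n-s)^{\upsilon'}}\qquad\text{for $(s,i)$ in phase and }s\le n\in q\ZZ.
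\end{equation}

For (ii), note that adding a constant to $\psi$ does not change the correlations. After smoothing and rescaling, it suffices to treat $|\varphi|\le1$ and $\psi\ge0$ with $\|\psi\|_{C^1}\le1$. Fix $a_1>0$ with $\Lambda^{qa_1}\lambda_1^{1/2}<1$. Given $n\in q\NN$, put
\[
k=q\lfloor a_1n\rfloor,\qquad r=\lfloor n/2\rfloor,\qquad u=(\psi\circ f_{\sigma^{-k}\w}^k)\,\rho_0,\qquad\ell=2\ell_0\Lambda^k.
\]
Then $0\le u\le\rho_0$, $\|u\|_{C^1}\le\ell$ and $\LL_{-k,0}u=\psi\,\LL_{-k,0}\rho_0$. Replacing $\psi h_\w$ by the last function gives
\begin{align*}
C_\w^+(\varphi,\psi,\mu,n)&\le\Big\|\LL_{0,n}(\psi h_\w)-h_{\sigma^n\w}\int\psi h_\w\,dm\Big\|_1\\
&\le2\|h_\w-\LL_{-k,0}\rho_0\|_1+\Big\|\LL_{-k,n}u-h_{\sigma^n\w}\int u\,dm\Big\|_1.
\end{align*}
Apply Theorem \ref{t.regen} to $\sigma^{-k}\w$, $u$ and $\ell$. By (a),
\[
\LL_{-k,n}u=\sum_{j=1}^r\sum_{i\in I}p^{j,i}\,\LL_{j-k,n}\rho_i+\LL_{-k,n}u_r,
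\qquad\sum_{j=1}^r\sum_{i\in I}p^{j,i}=\int(u-u_r)\,dm\le1.
\]
If $p^{j,i}>0$, then by (c) the chain can jump from $(-k,0)$ to $(j-k,i)$, so the latter state is in phase. Using (b) we conclude that $C_\w^+(\varphi,\psi,\mu,n)\le Y_n(\w)$, where
\[
Y_n(\w)=2\|h_\w-\LL_{-k,0}\rho_0\|_1+\sum_{(s,i)}\|\LL_{s,n}\rho_i-h_{\sigma^n\w}\|_1+2\ell_0\,m(E_{\sigma^{-k}\w}^r)+2C_0\ell\lambda_1^r
\]
and the sum runs over the states in phase with $-k<s\le n/2$.

The variable $Y_n$ does not depend on the observables. By \eqref{e.equil}, \eqref{e.tail} and the choice of $a_1$, there is $\gamma_1>0$ with $\EE\,Y_{qn}\le Ce^{-2\gamma_1n^{\upsilon'}}$ for all $n\ge1$. Let $n_0(\w)$ be the least positive integer such that
\[
Y_{qn}(\w)+Y_{qn}(\sigma^{-qn}\w)\le e^{-\gamma_1n^{\upsilon'}}\qquad\text{for all }n\ge n_0(\w).
\]
The left side bounds both the future and the past correlation at time $qn$. Markov's inequality gives $P(n_0>N)\le2C\sum_{n\ge N}e^{-\gamma_1n^{\upsilon'}}$, which proves (ii).
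\end{proof}

\section{Applications}\label{s.appl}

We revisit two examples from \cite[\S5]{LV}, where the maps and their perturbations are described in full. Nothing here is used elsewhere in the paper.

\subsection{Local diffeomorphisms}
For the open class of local diffeomorphisms introduced in \cite{ABV00}, the sets $\Gamma_\w^n$ have exponentially small measure, uniformly in $\w$ \cite{AA03}. For the transitive maps in this class, Corollary \ref{corB} gives the rate $e^{-c\sqrt n}$, as in \cite{LV}.

\subsection{Viana maps}
For the maps of a cylinder introduced in \cite{V97}, one has $m(\Gamma_\w^n)\le Ce^{-\gamma\sqrt n}$ \cite{AA03}. We obtain the rate $e^{-cn^{1/3}}$, where \cite{LV} has $e^{-cn^{1/4}}$. Two adjustments are needed.

First, the boundary of the cylinder must be added to $\cc$. The cylinder is mapped into its interior, so for small $\delta$ this affects only the term $j=0$ in \eqref{e.averages}. After doubling $\kappa$, it adds to $E_\w^n$ a set of exponentially small measure.

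Second, these maps are transitive only on their attractor. We use transitivity just once, in \S\ref{ss.target}, to find points with a common iterate in finitely many given open sets and in a given set of full measure. Such points exist here. Indeed, every non-empty open set has an iterate covering the attractor \cite[Theorem C]{AV02}, the attractor has positive measure, and $f$ sends null sets to null sets.

\section{Regeneration at hyperbolic times}\label{s.regen}

In this section we prove Theorem \ref{t.regen}.

\subsection{Hyperbolic times and good branches}

Fix $a>0$ such that $2a$ is smaller than both $\alpha-\beta\kappa$ and the expansion constant of the unperturbed map. Decreasing $\delta$ only shrinks the sets $E_\w^n$. So we may assume that for $\w^*$ the second average in \eqref{e.averages} has upper limit less than $a/\beta$ almost everywhere. We combine expansion and recurrence in the single sum
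\[
S_n(\w,x)=\sum_{j=0}^{n-1}\Big(\log\|Df_{\w_j}(x_j)^{-1}\|-\beta\log\dist_\delta(x_j,\cc)+a\Big),
\]
in which a term is $+\infty$ if $x_j\in\cc$. Our choices give
\begin{equation}\label{e.S}
S_n(\w,x)\le-an\ \text{ for }x\notin E_\w^n,\qquad S_n(\w^*,x)\to-\infty\ \text{ for $m$ a.e.\ }x.
\end{equation}
Call $n\ge1$ a \emph{hyperbolic time} for $(\w,x)$ if $S_n\le S_j$ for all $0\le j<n$. Put $\zeta=a/\log\Lambda$. The next statement is Pliss's lemma.

\begin{lemma}\label{l.pliss}
If $x\notin E_\w^n$, then $(\w,x)$ has at least $\zeta n$ hyperbolic times in $[1,n]$.
\end{lemma}

\begin{proof}
Every term of the sum is at least $-\log\Lambda$. So the running minimum of $(S_j)$ drops by at most $\log\Lambda$ at a hyperbolic time, and it does not drop at other times. It starts at $0$ and is at most $-an$ at time $n$.
\end{proof}

Put $\lambda=e^{-a/2}$ and $A=(2/\delta)^\beta$. Choose $R>0$ below the injectivity radius, with $R\delta^{-\beta}<\min\{1/2,\,a/(2B)\}$. Cover $M$ by the interiors of finitely many closed balls $\Delta_i$, $i\in I$, of radius $R/3$. (If $M$ has boundary, the balls are taken in a closed manifold containing $M$.) Any two points of $\Delta_i$ are joined in $\Delta_i$ by a curve of length less than $1$. Take a smooth partition of unity $(b_i)$ on $M$ with $\supp b_i\subset\operatorname{int}\Delta_i$. Discard the indices with $b_i\equiv0$, and set $\rho_i=b_i/\int b_i\,dm$.

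\begin{definition}
A \emph{good branch} of length $n$ over $\Delta_i$ is a $C^1$ map $g\colon\Delta_i\to M$ with $f_\w^n\circ g=\mathrm{id}$, such that the maps $g_j=f_\w^j\circ g$ satisfy
\begin{equation}\label{e.good}
\|Dg_j(y)\|<A\lambda^{n-j}\,d(g_j(y))^\beta\qquad\text{for }y\in\Delta_i,\ 0\le j<n.
\end{equation}
\end{definition}

In particular the images of these $g_j$ avoid $\cc$. Write $J_n=|\det Df_\w^n|$. By \eqref{e.good}, \eqref{e.nondeg} and the chain rule,
\begin{equation}\label{e.dist}
\|Dg_j\|\le A\lambda^{n-j},\qquad\|D(\log J_n\circ g)\|\le\frac{AB}{1-\lambda}.
\end{equation}
By uniqueness of lifts, distinct good branches of length $n$ over $\Delta_i$ have disjoint images. There are finitely many of them, because $J_n$ is bounded. Since $\Delta_i$ is compact and \eqref{e.good} is strict, the implicit function theorem shows that a good branch persists, and varies continuously, under small changes of $\w_0,\dots,\w_{n-1}$.

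\begin{lemma}\label{l.branch}
If $n$ is a hyperbolic time for $(\w,x)$ and $x_n\in\Delta_i$, then there is a good branch $g$ of length $n$ over $\Delta_i$ with $g(x_n)=x$.
\end{lemma}

\begin{proof}
Put $w_j=\lambda^{-(n-j)}\prod_{l=j}^{n-1}\|Df_{\w_l}(x_l)^{-1}\|$, so that $w_n=1$. Since $\dist_\delta(\cdot,\cc)\le\min\{1,d/\delta\}$, the inequality $S_n\le S_j$ gives
\[
w_j\le\lambda^{n-j}\big(d(x_j)/\delta\big)^\beta\qquad(0\le j<n).
\]
Let $V_j$ be the closed ball of radius $Rw_j$ about $x_j$. By the choice of $R$, this radius is less than $d(x_j)/2$. By \eqref{e.nondeg} and the same choice,
\[
\|Df_{\w_j}^{-1}\|\le e^{a/2}\|Df_{\w_j}(x_j)^{-1}\|=w_j/w_{j+1}\qquad\text{on }V_j.
\]
Let $g_n$ be the identity of the open ball $B(x_n,R)$. Suppose $g_{j+1}$ is defined on this ball, with $g_{j+1}(x_n)=x_{j+1}$ and $\|Dg_{j+1}\|\le w_{j+1}$. Lift it through $f_{\w_j}$ along the radii of the ball, starting from $x_j$. While the lift of a radius stays in $V_j$, its speed is at most $w_j$, so it cannot reach $\partial V_j$. We obtain $g_j\colon B(x_n,R)\to V_j$ with $f_{\w_j}\circ g_j=g_{j+1}$, $g_j(x_n)=x_j$ and $\|Dg_j\|\le w_j$.

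Finally, $\Delta_i\subset B(x_n,R)$ and $d>d(x_j)/2$ on $V_j$. So $g=g_0|_{\Delta_i}$ satisfies \eqref{e.good}.
\end{proof}

\subsection{Subtracting bumps}

Fix $\w$, $u$ and $\ell$. Call a good branch $g$ of length $n$ \emph{admissible} if $u\circ g>A\ell\lambda^n$ on its domain. As $\|D(u\circ g)\|\le A\ell\lambda^n$, we have
\begin{equation}\label{e.adm}
\text{the branch of Lemma \ref{l.branch} is admissible if }u(x)>2A\ell\lambda^n.
\end{equation}
Let $B_1=\sup\sum_i\|Db_i\|$ and $H=2+AB/(1-\lambda)$. Choose $\xi\in(0,1/2]$ with
\[
2\xi(B_1+H)A\le1-\lambda.
\]

Set $u_0=u$, and suppose that $u_{n-1}$ has been defined. For each admissible branch $g$ of length $n$, over $\Delta_i$ say, put
\[
G_g=\frac{u_{n-1}}{J_n}\circ g,\qquad
\phi_g=\Big(\xi\,b_i\,\frac{\min G_g}{G_g}\Big)\circ f_\w^n\quad\text{on }g(\Delta_i),
\]
and $\phi_g=0$ elsewhere. Summing over all these branches, define
\[
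\phi_n=\sum_g\phi_g,\qquad u_n=(1-\phi_n)\,u_{n-1}.
\]
For each $i$, a point lies in the image of at most one such branch over $\Delta_i$. Since $\sum_ib_i=1$, this gives $0\le\phi_n\le\xi$. Hence $u_n\ge2^{-n}u$, and the functions $G_g$ are positive at every step. Each $\phi_g$ is $C^1$ on all of $M$, because $b_i$ vanishes near $\partial\Delta_i$.

\begin{lemma}\label{l.reg}
Every admissible branch $g$ satisfies $\|D\log G_g\|\le H$.
\end{lemma}

\begin{proof}
Let $g$ have length $n$, and assume the claim for all shorter branches. Differentiating the definition of $\phi_j$ then gives, for $j<n$ and every tangent vector $v$ at any $x\in M$,
\[
|D\phi_j(x)v|\le\xi(B_1+H)\,\|Df_\w^j(x)v\|.
\]
By \eqref{e.dist} it follows that $\|D(\phi_j\circ g)\|\le\xi(B_1+H)A\lambda^{n-j}$. Now
\[
\log G_g=\log(u\circ g)-\log J_n\circ g+\sum_{j=1}^{n-1}\log(1-\phi_j\circ g).
\]
The derivative of the first term has norm at most $1$, by admissibility. That of the second has norm at most $AB/(1-\lambda)$, by \eqref{e.dist}. Since $\phi_j\le1/2$, the sum contributes at most $2\xi(B_1+H)A/(1-\lambda)\le1$.
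\end{proof}

\begin{proof}[Proof of Theorem \ref{t.regen}(a)--(c)]
On $g(\Delta_i)$ we have $u_{n-1}\phi_g=\xi(\min G_g)(b_i\circ f_\w^n)J_n$. Hence $\LL_{0,n}(u_{n-1}\phi_g)=\xi(\min G_g)\,b_i$. This gives (a) with
\[
p^{n,i}=\xi\int b_i\,dm\ \sum_g\min G_g,
\]
where $g$ runs over the admissible branches of length $n$ over $\Delta_i$.

Thus $p^{n,i}>0$ exactly when such a branch exists. This is an open condition on $(\w_0,\dots,\w_{n-1})$, and it is preserved when $u$ increases and $\ell$ decreases. For such a branch $G_g\ge2^{-n}\lambda^n\Lambda^{-n\dim M}$. So (c) holds with $c_0=\frac12\xi\lambda\Lambda^{-\dim M}\min_i\int b_i\,dm$.

For (b), let $x\notin E_\w^n$, and suppose that $u(x)>2A\ell\lambda^{\zeta n/2}$. By Lemma \ref{l.pliss}, $(\w,x)$ has at least $\zeta n/2$ hyperbolic times $j$ in $(\zeta n/2,n]$. Take one of them. By \eqref{e.adm}, whenever $b_i(x_j)>0$ the point $x$ lies in the image of an admissible branch $g$ of length $j$ over $\Delta_i$. Lemma \ref{l.reg} gives $\min G_g\ge e^{-H}G_g$, so
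\[
\phi_j(x)\ge\xi e^{-H}\sum_ib_i(x_j)=\xi e^{-H}.
\]
Consequently $u_n(x)\le\ell(1-\xi e^{-H})^{\zeta n/2}$. At the other points outside $E_\w^n$ we have $u_n\le u\le2A\ell\lambda^{\zeta n/2}$, and on $E_\w^n$ we have $u_n\le\sup u$. This proves (b) with $C_0=2A$ and $\lambda_1=\max\{\lambda,1-\xi e^{-H}\}^{\zeta/2}$.
\end{proof}

\subsection{A common target}\label{ss.target}

\begin{proof}[Proof of Theorem \ref{t.regen}(d)]
We first consider the unperturbed map. By \eqref{e.S}, the forward invariant set $Z=\{x:S_n(\w^*,x)\to-\infty\}$ has full measure. Each $x\in Z$ has infinitely many hyperbolic times, and a large $n$ is hyperbolic for $x$ if and only if $n-1$ is hyperbolic for $f(x)$. Therefore
\[
I(x)=\{i\in I:f^n(x)\in\Delta_i\text{ for infinitely many hyperbolic times $n$ of }x\}
\]
is non-empty and constant along orbits in $Z$.

We claim that one of the sets $Z_i=\{x\in Z:i\in I(x)\}$ is dense. Otherwise, choose non-empty open sets $U_i$ disjoint from $Z_i$. By transitivity, the open set of points whose orbit visits every $U_i$ is non-empty, so it meets $Z$. Thus there are points $y_i\in U_i\cap Z$ with a common iterate $y$. For $i\in I(y)$ we get $y_i\in U_i\cap Z_i$, a contradiction.

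Label the indices so that $Z_0$ is dense. Given $i\in I$, pick $x\in Z_0$ with $\rho_i(x)>0$. Then pick a hyperbolic time $N_i$ of $x$ such that $f^{N_i}(x)\in\Delta_0$ and $\rho_i(x)>2A\ell_0\lambda^{N_i}$. By \eqref{e.adm}, $p_{\w^*}^{N_i,0}(\rho_i,\ell_0)>0$. By (c), these finitely many inequalities persist for all $\w\in\Omega_\epsilon$ once $\epsilon$ is small.
\end{proof}

\section{Loss of memory for the Markov chain}\label{s.memory}

In this section we prove Theorem \ref{t.memory}, in the notation of \S\ref{ss.chain}.

\subsection{Synchronization}

The noise may create return times that $f$ does not have, and these need not be available for every $\w$. The next lemma shows that, with positive probability, enough of them are available in a single window of time.

\begin{lemma}\label{l.sync}
There are $Q\in q\NN$ and an event $\mathcal B\subset\Omega_\epsilon$ of positive probability, depending only on $\w_0,\dots,\w_{Q-1}$, such that for $\w\in\mathcal B$ every state in phase with negative time is joined by a path to $(Q,0)$.
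\end{lemma}

\begin{proof}
The residues of $\mathcal N$ modulo $N_0$ form a subsemigroup of a finite group, hence a subgroup, which must be $q\ZZ/N_0\ZZ$. For each $r$ in this subgroup choose $n_r\in\mathcal N$ with $r+n_r\equiv0$. Choose also times $s_r\equiv r$, larger than all the $N_i$, such that the intervals $[s_r,s_r+n_r)$ are disjoint. Let $Q$ be a multiple of $N_0$ beyond all these intervals.

Let $\mathcal B$ be the event that for every $r$ there is a path from $(s_r,0)$ to $(s_r+n_r,0)$. By Theorem \ref{t.regen}(c), these are non-empty open conditions on disjoint sets of coordinates. So $P(\mathcal B)>0$.

Let $\w\in\mathcal B$, and let $(s,i)$ be in phase with $s<0$. By Theorem \ref{t.regen}(d) we can jump to $(s+N_i,0)$. By \eqref{e.phase}, the residue $r$ of $s+N_i$ lies in $q\ZZ/N_0\ZZ$. Jumps of length $N_0$, again given by (d), lead to $(s_r,0)$. From there we follow the path to $(s_r+n_r,0)$, and further jumps of length $N_0$ lead to $(Q,0)$.
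\end{proof}

\subsection{Doeblin's argument on blocks}

\begin{proof}[Proof of Theorem \ref{t.memory}]
We may assume that $n$ is large. For a state $z=(s,i)$ with $s\le n$, let $X(z)$ be the probability density $\LL_{s,n}\rho_i$. If $p(z,z')$ denotes the transition probability, Theorem \ref{t.regen}(a) gives
\begin{equation}\label{e.super}
X(z)\ge\sum_{z'}p(z,z')X(z'),
\end{equation}
where the sum is over the states with time at most $n$.

By \eqref{e.tau} we can fix $K$ with $\sum_{j\ge K}\EE\,\tau_j\le1/4$. Put $\eta=c_0^{K+Q}/2$. Let $L>Q$ be the least multiple of $q$ above $n^{1/(1+\upsilon)}$, and set
\[
t_k=2kL,\qquad k_*=\lfloor n/(2L)\rfloor-1.
\]
For $0\le k\le k_*$, let $W_k$ be the set of states in phase with time in $[t_k,t_k+L)$, and let
\[
D_k=\max_{z,z'\in W_k}\|X(z)-X(z')\|_1\le2.
\]
Since $L>q$, it is enough to estimate $\EE\,D_0$.

Fix $k<k_*$ and put $s=t_{k+1}-Q$. Start the chain at any $z\in W_k$, and note that the time of $z$ is less than $s$. The chain visits each time at most once. So the probability that it misses the time interval $[s-K,s)$ is at most
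\[
\Sigma_k(\w)=\sum_{t_k\le t<s-K}\tau_{s-t-1}(\sigma^t\w).
\]
This variable depends only on the coordinates in $[t_k,s)$, and $\EE\,\Sigma_k\le1/4$. Hence the event
\[
\mathcal G_k=\{\Sigma_k\le1/2\}\cap\sigma^{-s}\mathcal B
\]
has probability at least $P(\mathcal B)/2$. It depends only on the coordinates in $[t_k,t_{k+1})$, so these events are independent.

If $\w\in\mathcal G_k$, the chain visits $[s-K,s)$ with probability at least $1/2$. From there Lemma \ref{l.sync} provides a path to $(t_{k+1},0)$ of duration at most $K+Q$. By Theorem \ref{t.regen}(c), this path has probability at least $c_0^{K+Q}$. So on $\mathcal G_k$ the chain hits $(t_{k+1},0)$ with probability at least $\eta$, whatever $z\in W_k$ is.

For any $\w\in\Omega_\epsilon$, the chain can miss $W_{k+1}$ only by making a jump longer than $L$. This has probability at most
\[
e_k(\w)=\sum_{t_k\le t<t_{k+1}}\tau_L(\sigma^t\w).
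\]
Let $\pi(z,z')$ be the probability that $z'$ is the first state of $W_{k+1}$ that the chain visits. Iterating \eqref{e.super} gives
\[
X(z)\ge\sum_{z'\in W_{k+1}}\pi(z,z')X(z'),
\]
and the integrals of the two sides differ by at most $e_k$. So $X(z)$ is within $2e_k$ of a convex combination of the densities $X(z')$, $z'\in W_{k+1}$. On $\mathcal G_k$, all these combinations give weight at least $\eta$ to the same density $X(t_{k+1},0)$. Therefore
\[
D_k\le(1-\eta\,\mathbf 1_{\mathcal G_k})\,D_{k+1}+4e_k.
\]
It follows that $D_0\le2\prod_{k<k_*}(1-\eta\,\mathbf 1_{\mathcal G_k})+4\sum_{k<k_*}e_k$. By independence and \eqref{e.tau},
\[
\EE\,D_0\le2\big(1-\eta P(\mathcal B)/2\big)^{k_*}+4n\,\EE\,\tau_L\le Ce^{-cn/L}+Cn\,e^{-cL^\upsilon}.
\]
Both $n/L$ and $L^\upsilon$ are comparable to $n^{\upsilon'}$, which completes the proof.
\end{proof}

\end{document}
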